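\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Diverging Residence Times in networks of coupled Lorenz oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ao and Zheng found numerically that coupling can hold a Lorenz oscillator in one scroll for an unusually long time. We study this long-resident state analytically, for mutually coupled oscillators with the classical parameters, and prove three results: (1) In networks with hubs, the mean residence time of the hubs, taken over infinite time along almost every orbit of a trapping region, diverges as their degree grows. Arbitrarily weak noise ensures that almost all of this time is spent beside a scroll centre. (2) When every node is weakly coupled, the mean residence time is bounded, whatever the graph and its size. (3) In a large star, trapping at a scroll centre begins at a total coupling $1.171\ldots$, the root of an explicit cubic. The mechanism is a decorrelation of the weakly coupled nodes, which we derive from a volume estimate that is uniform in the size of the network.
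\end{abstract}

\maketitle

Coupled chaotic oscillators are best understood near complete synchronization, where a linear stability analysis applies \cite{pc,prk}. Far from it, most knowledge comes from simulation. Ao and Zheng \cite{az} found there a long-resident state (LRS): above a critical coupling, a Lorenz oscillator circles one focus much longer than it does in isolation. They gave no proof and did not determine how long the residence can become. Among rigorous results, Josi\'c and Wayne \cite{jw} showed with computer assistance that Lorenz rings can have stable steady states, which describes the orbits in the basins of those states. Pereira, van Strien and Tanzi \cite{pst} showed that a hub in a network of expanding circle maps follows a reduced equation for a finite, exponentially long time, and Ref.~\cite{blp} treats random maps. The idea of reducing a hub by a mean field is taken from these works. Their methods do not cover the Lorenz flow, which is invertible and has a neutral direction and a singularity. In this paper we prove that the LRS exists in Lorenz networks, for almost every orbit and over infinite time, and that its mean residence time has no upper bound.

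We use the model of Ref.~\cite{az}. Node $i$ has state $u_i=(x_i,y_i,z_i)$, and
\begin{equation}\label{net}
\dot u_i=f(u_i)+\sum_{j=1}^N w_{ij}\,\Gamma(u_j-u_i).
\end{equation}
Here $f=(\sigma(y-x),\,rx-y-xz,\,xy-\beta z)$ with $\sigma=10$, $r=28$, $\beta=8/3$. The matrix $\Gamma=e_1e_1^{T}$ couples the $x$ variables, and $w_{ij}=\varepsilon M_{ij}\ge0$, where $M$ is a symmetric adjacency matrix with zero diagonal. The total coupling of node $i$ is $\kappa_i=\sum_jw_{ij}$.

Fix a constant $D$, and let $\cK=[71,269]$ and $0<\theta\le1$. We call the network \emph{$\theta$-heterogeneous} if its nodes split into light nodes $j\in\cL$ and hubs $h\in\cH$ with
\begin{gather}
\kappa_j\le\theta,\qquad \kappa_h\in\cK,\qquad \sum_{h'\in\cH}w_{hh'}\le\theta,\label{h1}\\
\sum_{h\in\cH}w_{hj}\le D|\cH|/N.\label{h2}
\end{gather}
The set $\cH$ may be empty. Condition (\ref{h2}) says that the hubs spread their links over the light nodes. Counting these links gives
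\begin{equation}\label{few}
|\cH|\le\theta N/70.
\end{equation}
A star with $n$ leaves and $\varepsilon=\kappa/n$, $\kappa\in\cK$, is an example with $\theta=\kappa/n$ and $D=300$ when $n$ is large. Another is a ring of any number of hubs, each carrying $n$ leaves, with $\varepsilon=\kappa/(n+2)$ and $\theta=2\varepsilon$. In both cases $\varepsilon\to0$ as $n\to\infty$.

The single Lorenz flow $\varphi_t$ has a transitive attractor $A$. We use the following published facts, which rest on Tucker's computer-assisted theorem \cite{tucker}.

(F1) $A$ is singular hyperbolic \cite{tucker,mpp}. It has a continuous invariant dominated splitting $E^{cu}\oplus E^s$, where the line $E^s$ is uniformly contracted and area in the plane $E^{cu}$ is uniformly expanded. Its only equilibrium is the origin $O$.

(F2) $A$ carries a unique physical measure $\mu$, whose support is $A$. Every flow-invariant probability $\nu$ on $A$ has entropy
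$$h_\nu(\varphi_1)\le\int\log|\det D\varphi_1|_{E^{cu}}|\,d\nu,$$
with equality exactly for $\nu=\mu$ \cite{appv,ly}.

(F3) The flow is mixing for $\mu$, and in fact Bernoulli \cite{lmp,ratner}. In particular every $\varphi_\tau$, $\tau>0$, is a K-automorphism.

By uniqueness, $\mu$ is invariant under the mirror map $(x,y,z)\mapsto(-x,-y,z)$. Hence $\int x\,d\mu=0$.

Consider the convex body
$$B=\{|x|\le31,\ y^2+(z-r)^2\le900\}.$$
On its curved face, with $\zeta=z-r$,
$$\tfrac12\tfrac{d}{dt}(y^2+\zeta^2)=-900-(\beta-1)\zeta^2-\beta r\zeta<0,$$
because $\beta^2r^2/(4\beta-4)<837$. On the faces $x_i=\pm31$ the Lorenz term points inward with speed at least $10$, and the coupling does not point outward. Thus $B^N$ is forward invariant, even if a force of size at most $1$ is added to the $x$ equations. The same estimates put $A$ in the interior of $B$.

Fix a compact neighbourhood $U\subset B$ of $A$, inside its basin, that stays forward invariant under all sufficiently small forces. One may intersect $B$ with any large sublevel set of a smooth Lyapunov function for $A$ \cite{wilson}. A light node feels a force of at most $62\theta$. So for small $\theta$ the region
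$$\Omega=U^{\cL}\times B^{\cH}$$
is forward invariant. Below, $\theta$ is always this small, and ``almost every'' refers to volume in $\Omega$.

The equation of a hub can be written as
\begin{equation}\label{hub}
\dot u_h=f_{\kappa_h}(u_h)+J_he_1,\qquad J_h=\sum_iw_{hi}x_i,
\end{equation}
where $f_\kappa(u)=f(u)-\kappa xe_1$. For $0\le\kappa<270$ the damped field $f_\kappa$ has three equilibria. They are the saddle $O$ and the two scroll centres
$$C^\kappa_\pm=\Big(\pm x_\kappa,\ \pm\big(1+\tfrac{\kappa}{10}\big)x_\kappa,\ 27-\tfrac{\kappa}{10}\Big),$$
where $x_\kappa^2=\beta(270-\kappa)/(10+\kappa)$. At $\kappa=0$ the centres are the usual saddle foci.

We measure residence in two ways. First fix $\ell>0$. A \emph{switch} is a passage from $x\ge\ell$ to $x\le-\ell$, or back. If the nodes of a set $\mathcal S$ make $n(T)$ switches in all during $[0,T]$, their mean residence time is
$$\bar T_{\mathcal S}(T)=\frac{|\mathcal S|\,T}{n(T)+|\mathcal S|}.$$
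Next fix $\rho,T_0>0$. A hub \emph{rests} at an equilibrium of $f_{\kappa_h}$ at time $t$ if it stays at distance less than $\rho$ from it throughout $[t,t+T_0]$. Take the fraction of $[0,T]$ during which a hub rests at some equilibrium, average it over the hubs, and let $\chi_3$ be its lower limit as $T\to\infty$. Define $\chi_2$ in the same way, counting only the two centres. This is a stricter, time-weighted version of the quantity $P_0$ of Ref.~\cite{az}.

We also allow a noise $\eta\,\xi_h(t)e_1$ to be added to Eq.~(\ref{hub}). Here $0\le\eta\le1$, and $\xi_h$ is constant on each interval $[k,k+1)$, with independent values uniform in $[-1,1]$. There is no noise unless we say so.

\begin{theorem}\label{t1}
Let $\ell,\rho,T_0,a>0$.

(a) There is $\theta_0>0$ such that in every $\theta_0$-heterogeneous network with hubs, almost every orbit satisfies
$$\liminf_{T\to\infty}\bar T_{\cH}(T)\ge T_0,\qquad\chi_3\ge1-a.$$

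(b) There is $\eta_0>0$ with the following property. For every noise level $0<\eta\le\eta_0$ there is $\theta_0>0$ such that in every $\theta_0$-heterogeneous network with hubs, almost surely and for almost every initial state,
$$\chi_2\ge1-a.$$
\end{theorem}

The constants $\theta_0$ do not depend on $N$ or on the graph. The words ``almost every'' cannot be dropped, since $\Omega$ contains the synchronous orbits on $A$, which switch as often as a single oscillator does. The next theorem describes the other side of the transition.

\begin{theorem}\label{t2}
Let $0<\ell<\max_Ax$. There are $\theta_0>0$ and $T_*<\infty$ such that, in every network with $N\ge2$ and all $\kappa_i\le\theta_0$, almost every orbit in $U^N$ has $\limsup_{T\to\infty}\bar T_{\cL}(T)\le T_*$.
\end{theorem}

Moreover, in that regime all nodes stay in $U$, at a positive distance from the foci. This remains true under weak noise, so the residence in Theorem~\ref{t1}(b) is caused by the coupling.

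We begin the proofs with the damped field. Multiplying $y$ and $z$ by $\sigma/\sigma'$ turns $f_\kappa$ into a Lorenz system with $\sigma'=10+\kappa$ and $r'=280/\sigma'$. Its characteristic polynomial at $C^\kappa_\pm$ is
$$\lambda^3+(\sigma'+\beta+1)\lambda^2+\beta(\sigma'+r')\lambda+2\beta\sigma'(r'-1).$$
By the Routh--Hurwitz criterion, for $0\le\kappa<270$ the centres are linearly stable exactly when
\begin{equation}\label{cubic}
3\sigma'^3+17\sigma'^2-840\sigma'+3080>0.
\end{equation}
The cubic increases for $\sigma'\ge10$ and changes sign between $11.17$ and $11.18$. So (\ref{cubic}) means $\kappa>\kappa_c=1.171\ldots$

For tangent vectors of a hub we use the coordinates $p=(\delta y,\delta z)$ and $q=\sqrt3\,\delta x$. The linearization of $f_\kappa$ is then
\begin{equation}\label{lin}
\begin{aligned}
\dot q&=-\sigma'q+\sqrt3\,\sigma p_1,\\
\dot p&=\begin{pmatrix}-1&-x\\x&-\beta\end{pmatrix}p+\frac{q}{\sqrt3}\begin{pmatrix}r-z\\y\end{pmatrix}.
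\end{aligned}
\end{equation}

\begin{lemma}\label{l1}
For $\kappa\in\cK$, every orbit of $f_\kappa$ in $B$ converges to an equilibrium, and $B$ contains no homoclinic orbit.
\end{lemma}

\begin{proof}
A theorem of Smith \cite{smith,lm} gives both conclusions for a smooth field pointing into a compact convex body, provided that the two largest eigenvalues of its symmetrized Jacobian $S$ have negative sum on the body. In three dimensions this means that $S-(\operatorname{tr}S)I$ is positive definite. By (\ref{lin}), this matrix has diagonal $(1+\beta,\ \sigma'+\beta,\ \sigma'+1)$. Its only other entries link $q$ to $p$. On $B$ they form a vector of length at most $\frac12(10\sqrt3+30/\sqrt3)=10\sqrt3$. It therefore suffices that $(1+\beta)(\sigma'+1)>300$, which holds for $\sigma'\ge81$.
\end{proof}

It remains to show that the input $J_h$ is small for most of the time. This is the main difficulty, since all neighbours of a hub are driven by that hub and might become correlated.

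To control the network we first locate a gap in the Lyapunov spectrum that light nodes and hubs share. The divergence of $f$ is $-41/3$, and area in $E^{cu}$ grows. Hence $\|D\varphi_t|_{E^s}\|\le Ce^{-41t/3}$ on $A$. At $O$ the smaller exponent in $E^{cu}$ is $-8/3$. For any other ergodic measure on $A$, the flow direction has exponent $0$. This exponent must belong to $E^{cu}$, and the other exponent there is positive by (F1). The uniform growth rate of a continuous subadditive cocycle is the supremum of its rates over ergodic measures \cite{schreiber}. We can therefore fix $\tau>0$ such that $F=\varphi_\tau$ satisfies, everywhere on $A$,
\begin{equation}\label{gap}
\|(DF|_{E^{cu}})^{-1}\|\le e^{3\tau},\quad\|DF|_{E^s}\|\le e^{-13.5\tau}.
\end{equation}
Put $\psi=\log|\det DF|_{E^{cu}}|$, a continuous function on $A$.

At each $b\in A$ choose linear coordinates $(p,q)\in\mathbb R^2\times\mathbb R$ that are isometric on each of $E^{cu}_b=\{q=0\}$ and $E^s_b=\{p=0\}$. These frames and their inverses are uniformly bounded. Let $Q(p,q)=|p|^2-|q|^2$. By (\ref{gap}), there is $c\in(0,1)$ such that the matrix $R$ of $DF$ in these frames satisfies
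\begin{equation}\label{cone}
Q(Rv)\ge e^{-26\tau}Q(v)+c|v|^2.
\end{equation}
For a hub we use a quadratic cone in the manner of Ref.~\cite{smith2}. Along \emph{any} curve in $B$, Eq.~(\ref{lin}) gives
$$\tfrac12\dot Q+13Q\ge\tfrac{31}{3}|p|^2+(\kappa-3)q^2-20\sqrt3\,|p||q|.$$
The right side is positive definite for $\kappa\in\cK$, since $\frac{31}{3}\cdot68>300$. Multiply by $2e^{26t}$ and integrate. After decreasing $c$, we find that (\ref{cone}) also holds for the time-$\tau$ matrix of (\ref{lin}), along every curve in $B$ and for every $\kappa\in\cK$.

We next follow the separation of two orbits of the whole network. This gives a version of the Bowen--Ruelle volume lemma \cite{br} that is uniform in $N$ and puts no condition on the paths of the hubs. In Lemmas~\ref{l2} and \ref{l4} and in Eq.~(\ref{input}), the hubs may be driven by any fixed measurable forces of size at most $1$ in their $x$ equations. Constants are independent of these forces and of the network.

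\begin{lemma}\label{l2}
For each $\gamma>0$ there are $\delta_0,\theta_0,C>0$ with the following property. Take a $\theta_0$-heterogeneous network, a time $t_0$, and points $b_j^k\in A$ for $j\in\cL$ and $0\le k<K$. Let $E\subset\Omega$ be the set of states at time $t_0$ for which $|u_j(t_0+k\tau)-b_j^k|\le\delta_0$ for all such $j,k$. Then
$$\operatorname{vol}E\le C^N\exp\Big(\gamma NK-\sum_{j,k}\psi(b_j^k)\Big).$$
\end{lemma}

\begin{proof}
Assume that $E$ is nonempty and put $b_j^K=F(b_j^{K-1})$. At step $k$ use the frame at $b_j^k$ for the light node $j$, and the coordinates of (\ref{lin}) for the hubs. Together they give coordinates $(p,q)\in\mathbb R^{2N}\times\mathbb R^N$. We again write $Q=|p|^2-|q|^2$. All norms are Euclidean.

Since $f$ is quadratic, the difference $\Delta$ of two orbits from $E$ satisfies exactly
$$\dot\Delta_i=\big(Df(m_i)-\kappa_i\Gamma\big)\Delta_i+\sum_lw_{il}\Gamma\Delta_l.$$
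Here $m_i(t)\in B$ is the midpoint of the two positions of node $i$. When the orbits coincide, this is the variational equation. Let $R$ be its matrix over step $k$, written in our frames.

By (\ref{h1}) and the Schur test, the matrix $(w_{il})$ has norm at most $\theta_0+\sqrt{269\,\theta_0}$. For a light node, $m_j$ stays within $O(\delta_0+\theta_0)$ of the free orbit of $b_j^k$ during the step. Also $|F(b_j^k)-b_j^{k+1}|=O(\delta_0+\theta_0)$. By continuity of the splitting, the change of frame between these two points is close to an orthogonal matrix that preserves $\{p=0\}$ and $\{q=0\}$. Gronwall's inequality now gives
$$\|R-R^0\|\le\omega,$$
where $\omega\to0$ as $\delta_0,\theta_0\to0$, uniformly in $N$, and $R^0$ has one $3\times3$ block for each node. A hub block is the time-$\tau$ matrix of (\ref{lin}) along $m_h$. A light block is $DF(b_j^k)$ followed by an orthogonal matrix as above. Thus a light block does not mix $p$ and $q$, and its $p$ part has determinant $\pm e^{\psi(b_j^k)}$.

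Each block satisfies (\ref{cone}), so $R^0$ does too. Since $\|R^0\|$ is bounded, for small $\omega$ the matrix $R$ satisfies (\ref{cone}) with $c/2$ in place of $c$.

Cut $E$ into slices on which the initial coordinate $q$ is constant. The difference of two distinct points of a slice has $Q>0$, and by (\ref{cone}) it keeps $Q>0$ at every step. Hence the map $p_0\mapsto p_K$, from initial to final $p$ coordinates, is injective on each slice.

For the same reason, the image of the tangent plane $\{q=0\}$ at step $k$ is a graph $q=Zp$ with $\|Z\|\le1$. The derivative of $p_0\mapsto p_K$ is therefore a product of $K$ matrices of the form $G=R_{pp}+R_{pq}Z$. Compare $G$ with $G^0=R^0_{pp}+R^0_{pq}Z$. Applying (\ref{cone}) to $v=(p,Zp)$ gives $|G^0p|^2\ge c|p|^2$.

The light rows of $R^0_{pq}$ vanish. So $G^0$ is block triangular, with the $p$ parts of the light blocks and one $2|\cH|\times2|\cH|$ block on its diagonal. That last block is the restriction of $G^0$ to the invariant subspace of hub coordinates. Its singular values are therefore at least $\sqrt c$. Since $\|G-G^0\|\le2\omega$,
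$$|\det G|\ge\big(1-2\omega/\sqrt c\,\big)^{2N}c^{|\cH|}\exp\sum_j\psi(b_j^k).$$
By (\ref{few}), the first two factors have product at least $e^{-\gamma N}$ when $\delta_0$ and $\theta_0$ are small.

The final coordinates $p_K$ lie in a set of volume at most $C^N$. Changing variables bounds the volume of each slice by the right side of the claimed inequality. Integration over $q$ and the initial change of frame contribute further factors of the form $C^N$.
\end{proof}

The volume estimate will be summed over the itineraries of pairs of oscillators, as in the large deviation method of Ref.~\cite{young}. The entropy formula has been used in a related way to prove statistical stability of a single Lorenz attractor \cite{araujo}. For pairs we need the following fact, where $P$ denotes topological pressure \cite{walters}.

\begin{lemma}\label{l3}
We have $P(F,-\psi)=0$. If $\bar g$ is continuous on $A\times A$ with $\int\bar g\,d(\mu\times\mu)=0$, and
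$$\Phi_s(b,b')=-\psi(b)-\psi(b')+s\,\bar g(b,b'),$$
then $0\le P(F\times F,\Phi_s)=o(s)$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $\nu$ be $F$-invariant. Its average $\bar\nu$ along the flow over $[0,\tau]$ is flow-invariant, and has the same entropy and the same integral of $\psi$. By (F2), $h_\nu(F)\le\int\psi\,d\nu$. Equality forces $\bar\nu=\mu$, and then $\nu=\mu$ because $\mu$ is ergodic for $F$. The variational principle gives the first claim.

Now let $\nu$ be $F\times F$-invariant. Its entropy is at most the sum of the entropies of its marginals. So $h_\nu+\int\Phi_0\,d\nu\le0$. In the case of equality, both marginals are $\mu$ and $h_\nu=2h_\mu(F)$.

We recall Berg's argument \cite{berg} that this forces $\nu=\mu\times\mu$. Let $\cX,\cY$ be the $\sigma$-algebras of the two factors, and let $h_k$ denote entropy for the $k$th iterate. Additivity says that $h_k(\cX|\cY)=h_k(\cX)$. For a finite partition $\cP\subset\cX$, the Abramov--Rokhlin formula gives
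$$h_k(\cX|\cY)\le h_k(\cP|\cY)+h_k(\cX)-h_k(\cP).$$
Thus $h_k(\cP)\le h_k(\cP|\cY)\le H(\cP|\cY)$. By the K-property (F3), $h_k(\cP)\to H(\cP)$ as $k\to\infty$. So $\cP$ is independent of $\cY$, as required.

Entropy is upper semicontinuous for $C^\infty$ maps of compact manifolds \cite{newhouse}. This applies here after $f$ is cut off outside $B$ and placed on a torus. Hence $\Phi_s$ has an equilibrium state $\nu_s$. Testing with $\mu\times\mu$ gives the first inequality in
$$0\le P(F\times F,\Phi_s)\le s\int\bar g\,d\nu_s.$$
The second follows from $h_{\nu_s}+\int\Phi_0\,d\nu_s\le0$. By semicontinuity, every limit of $\nu_s$ as $s\downarrow0$ is an equilibrium state of $\Phi_0$, and so equals $\mu\times\mu$. Therefore $\int\bar g\,d\nu_s\to0$.
\end{proof}

We can now show that the light nodes decorrelate. A \emph{matching} is any family of disjoint ordered pairs of distinct light nodes. The two nodes of a pair need not be adjacent.

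\begin{lemma}\label{l4}
Let $g$ be continuous on $B\times B$ with $\int g\,d(\mu\times\mu)=0$, and let $a>0$. There is $\theta_0>0$ such that in every $\theta_0$-heterogeneous network, almost every orbit satisfies, for every matching $\Pi$,
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T\sum_{(j,j')\in\Pi}g(u_j,u_{j'})\,dt\Big|\le aN.$$
\end{lemma}

\begin{proof}
A given network has finitely many matchings, and $g$ may be replaced by $-g$. It is thus enough to prove the upper bound for one $\Pi$. Put
$$\bar g(b,b')=\frac1\tau\int_0^\tau g(\varphi_tb,\varphi_tb')\,dt.$$
We choose the constants in the following order.

By Lemma~\ref{l3}, choose $s>0$ with $P(F\times F,\Phi_s)\le\gamma$, where $\gamma=as/10$. Take $\delta_0$ from Lemma~\ref{l2}, and choose $\delta\le\delta_0/2$ so small that the following holds for small $\theta$. If two light nodes start a step within $2\delta$ of $b,b'\in A$, then the average of $g$ over that step is at most $\bar g(b,b')+a/10$.

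By the definition of pressure through spanning sets, there are an integer $m$ and $(m,\delta)$-spanning sets $E_1\subset A$, $E_2\subset A\times A$ with
\begin{equation}\label{span}
\sum_{E_1}e^{-S_m\psi}\le e^{\gamma m},\qquad\sum_{E_2}e^{S_m\Phi_s}\le e^{2\gamma m}.
\end{equation}
Here $S_m$ is the sum over $m$ iterates, and $A\times A$ has the maximum metric.

Finally choose $t_0$ and $\theta_0$. The set $U$ is attracted uniformly to $A$, and a light node stays in $U$ and feels a force of at most $62\theta_0$. For large $t_0$ and small $\theta_0$, each light node is therefore as close to $A$ as we wish at all times $t\ge t_0$. Decreasing $\theta_0$ further, we arrange that every segment of duration $m\tau$ of its path after $t_0$ lies within $\delta$ of a true orbit segment in $A$.

Let $K$ be a multiple of $m$, and divide the first $K$ steps after $t_0$ into blocks of $m$ steps. In each block, each pair of $\Pi$ is followed within $2\delta$ by the iterates of a point of $E_2$. Each unmatched light node is followed in the same way by a point of $E_1$. The possible lists of such points cover the states reached at time $t_0$ by sets of the kind considered in Lemma~\ref{l2}. Put
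$$Y_K=\frac1\tau\int_{t_0}^{t_0+K\tau}\sum_{(j,j')\in\Pi}g(u_j,u_{j'})\,dt.$$
On the set belonging to one list, $sY_K$ exceeds the corresponding sum of $s\bar g$ by at most $\gamma NK$. Apply Lemma~\ref{l2} and sum over all lists. The sum factorizes over blocks, pairs and unmatched nodes, so (\ref{span}) gives
\begin{align*}
\int e^{sY_K}d\mathrm{vol}&\le C^Ne^{2\gamma NK}e^{2\gamma K|\Pi|}e^{\gamma K(|\cL|-2|\Pi|)}\\
&\le C^Ne^{3\gamma NK}.
\end{align*}
Thus $\operatorname{vol}\{Y_K\ge aNK\}\le C^Ne^{-7\gamma NK}$. By the Borel--Cantelli lemma, almost every state reached at time $t_0$ has $Y_K<aNK$ for all large multiples $K$ of $m$. The evolution from time $0$ to $t_0$ is a diffeomorphism onto its image, so the exceptional initial states also form a null set. Since $g$ is bounded, the bound extends to all $T\to\infty$.
\end{proof}

The input to the hubs is now easy to estimate. Let $I_h=\sum_{j\in\cL}w_{hj}x_j$, so that $|J_h-I_h|\le31\theta$. Then
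$$\sum_hI_h^2=\sum_{j,j'\in\cL}W_{jj'}x_jx_{j'},\qquad W_{jj'}=\sum_hw_{hj}w_{hj'}.$$
The diagonal terms add up to at most $31^2\cdot269\,\theta|\cH|$. By (\ref{h2}), the row and column sums of $W$ are at most $269D|\cH|/N$. Divided by this number, the off-diagonal part of $W$ is doubly substochastic. It is therefore a convex combination of partial permutation matrices \cite{mirsky}, which must have zero diagonal. The arcs of each such matrix form disjoint paths and cycles, so they split into at most three matchings.

Apply Lemma~\ref{l4} to $g=xx'$, whose mean vanishes because $\int x\,d\mu=0$. For small $\theta$ and almost every orbit we obtain
$$\limsup_{T\to\infty}\frac1{|\cH|T}\sum_h\int_0^TI_h^2\,dt\le269\,(3Da+961\theta).$$
Here $a$ is arbitrary. By the Cauchy--Schwarz inequality, for every $\alpha>0$ there is $\theta_0$ such that in every $\theta_0$-heterogeneous network with hubs, almost every orbit satisfies
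\begin{equation}\label{input}
\limsup_{T\to\infty}\frac1{|\cH|T}\sum_h\int_0^T|J_h|\,dt\le\alpha.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Given an integer $T_1\ge T_0$, consider the windows $[kT_1,(k+1)T_1+T_0]$. In each window compare a hub with its \emph{ideal path}. This path starts from the same point and has the same noise, if any, but has $J_h=0$. Both paths stay in $B$. By Gronwall's inequality they stay within $\rho/2$ of each other if the integral of $|J_h|$ over the window is below some $\iota=\iota(T_1,\rho)>0$. Each time belongs to at most two windows, apart from endpoints. By (\ref{input}) and Markov's inequality, the pairs (hub, window) where this fails have upper frequency at most $2T_1\alpha/\iota$. Once $T_1$ is chosen, we take $\theta_0$ so small that this is below $a/2$. With noise, (\ref{input}) holds for each realization and almost every initial state, and Fubini's theorem applies.

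(a) Regard the fields $f_\kappa$ as one flow on the compact space $\cK\times B$. The points that rest at an equilibrium, with tolerance $\rho/2$, form a relatively open set containing all equilibria. By Lemma~\ref{l1} and Poincar\'e recurrence, every invariant probability is carried by the equilibria. Hence, for large $T_1$, every ideal path spends at most a fraction $a/2$ of $[0,T_1]$ outside that open set. Otherwise a limit of time averages would be an invariant probability giving positive mass to its closed complement. The comparison above now yields $\chi_3\ge1-a$.

To count switches, put $\ell'=\min(\ell,0.09)$ and use this result with $\rho=\ell'/3$. Note that $x_\kappa>0.09$ on $\cK$. Every switch crosses the slab $\ell'/3\le x\le2\ell'/3$, where a hub cannot be resting. The crossing takes a time at least $\ell'/(3V)$, where $V$ is a bound for $|\dot x_h|$ on $\Omega$ that is independent of the network. Hence $\liminf\bar T_{\cH}\ge\ell'/(3Va)$. This is at least $T_0$ if we use a small enough $a$.

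(b) By (\ref{cubic}), the centres are hyperbolic sinks for all $\kappa$ in the compact interval $\cK$. So there are $\rho',\eta_0>0$ such that, for $\eta\le\eta_0$, an ideal path that comes closer than $\rho'$ to a centre stays closer than $\rho/2$ to it for ever. We call such a path \emph{captured}. Fix $\eta\in(0,\eta_0]$.

From every $(\kappa,u)\in\cK\times B$, some finite sequence of noise values leads to capture at an integer time. By Lemma~\ref{l1}, zero noise either does this or brings the path arbitrarily close to $O$. By continuity it is then enough to treat $u=O$.

A small constant force $\epsilon e_1$, acting for unit time, moves $O$ to
$$\epsilon\int_0^1e^{tDf_\kappa(O)}e_1\,dt+O(\epsilon^2).$$
The left eigenvector for the unique unstable eigenvalue $\lambda$ at $O$ is $(\lambda+1,\sigma,0)$, so the leading term has a nonzero unstable component. For small $\epsilon$ the point is therefore off the local stable manifold. With zero noise from then on, it follows a branch of the unstable manifold of $O$ as closely as we wish. By Lemma~\ref{l1} that branch converges to a centre, so the path is captured.

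Capture at a given time is an open condition on $\kappa$, $u$ and the noise values. By compactness there are $n_0$ and $p_0>0$ such that, from every point of $\cK\times B$, capture occurs within time $n_0$ with probability at least $p_0$. For large $T_1$, the probability of no capture in the first $aT_1/4$ time units of a window is thus at most $a/4$, conditionally on all earlier noise. By the strong law for bounded martingale differences, such windows almost surely have upper frequency at most $a/4$ for each hub. Adding the three losses gives $\chi_2\ge1-a/2-a/4-a/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The set $A$ is transitive and mirror symmetric, and it is the support of $\mu$. So there are $T_2$ and a continuous function $0\le g_0\le1$ with $\mu_0=\int g_0\,d\mu>0$, such that every free orbit starting in the compact support of $g_0$ passes from $x>\ell$ to $x<-\ell$ within time $T_2$. For small $\theta_0$ the same holds for the coupled nodes. Hence
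$$T_2\,n(T+T_2)\ge\sum_i\int_0^Tg_0(u_i)\,dt.$$
Apply Lemma~\ref{l4} with $\cH=\emptyset$, $g=g_0(u)+g_0(u')-2\mu_0$ and $a=\mu_0/3$, using a matching that covers at least $2N/3$ nodes. The right side is then at least $NT\mu_0/3-o(T)$. We may take $T_*=3T_2/\mu_0$.
\end{proof}

Finally, we locate the onset of trapping exactly, for a star observed over times that grow with its size. No noise is needed here.

\begin{theorem}\label{t3}
Take a star with $n$ leaves and $\varepsilon=\kappa/n$, where $0<\kappa<270$. Let the leaves start independently from any mirror-symmetric law on $B$, and let the hub start at $v\in B$. There is $c_0>0$ such that the following hold for small $\rho$, with probability tending to one as $n\to\infty$.

(a) If $\kappa<\kappa_c$ and $v$ lies off a curve, the hub is outside the $\rho$-ball about $C_+^\kappa$ at some time that is independent of $n$.

(b) If $\kappa>\kappa_c$ and $v$ is close enough to $C_+^\kappa$, the hub stays in that ball until time $c_0\log n$.

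(c) If $\kappa\in\cK$, then for almost every $v$ the hub enters the $\rho$-ball about a centre by a time independent of $n$, and stays there until time $c_0\log n$.
\end{theorem}

\begin{proof}
Let $\Lambda\ge1$ be a Lipschitz constant for $f$ and $f_\kappa$ on $B$. At time $t$ each leaf is within $62\kappa e^{\Lambda t}/n$ of its free orbit. The free orbits are independent, and their $x$ coordinates have mean zero. Hence
$$\mathbb E|J_h(t)|\le31\kappa/\sqrt n+62\kappa^2e^{\Lambda t}/n.$$
By Gronwall's inequality, the largest distance on $[0,T]$ between the hub and the $f_\kappa$-orbit of $v$ has expectation $O(Te^{2\Lambda T}/\sqrt n)$. This tends to zero for $T=c_0\log n$ with $c_0=1/(8\Lambda)$.

For $\kappa<\kappa_c$ the centre is hyperbolic with two unstable directions, so only its local stable curve remains in the closed ball. For $\kappa>\kappa_c$ it is a sink. This proves (a) and (b). Part (c) follows from Lemma~\ref{l1}, because the stable manifold of $O$ has zero volume.
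\end{proof}

A similar calculation can be made for the pair of Ref.~\cite{az}. The transverse Jacobian at the synchronous focus is $Df(C_+^0)-k\Gamma$ with $k=2\varepsilon$. Its characteristic polynomial is
$$\lambda^3+\big(\tfrac{41}3+k\big)\lambda^2+\tfrac{304+11k}{3}\,\lambda+1440+\tfrac{224}3k.$$
It is stable exactly when $33k^2+691k>496$, that is, for $\varepsilon>0.347\ldots$ This is close to the observed onset $\varepsilon_1\approx0.36$. We have not proved that the two events are related.

In conclusion, the long-resident state is a provable property of mutually coupled Lorenz oscillators. First, along almost every orbit the weakly coupled nodes decorrelate, uniformly in the size of the network. Second, the mean field on a hub therefore vanishes in time average, and the coupling acts on the hub as pure damping. Third, the mean residence time is bounded at weak coupling but diverges with the degree of the hubs for $71\le\kappa\le269$, and in a large star trapping begins at $\kappa_c=1.171\ldots$ Three questions remain open. Theorem~\ref{t1} gives no rate of divergence and does not cover graphs of equal degrees, such as the pair. Without noise, our infinite-time result does not exclude that part of the resting time is spent at the saddle $O$. Both Theorem~\ref{t1}(b) and Theorem~\ref{t3}(c) select the scroll centres, and we expect the same for noiseless infinite-time averages.

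\end{document}
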